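\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{times}
\begin{document}
\title{Dark Solitons in the Unitary Fermi Gas without Particle-Number Conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known closed-form dispersion of dark solitons in the unitary Fermi gas assumes that a soliton conserves its number of missing particles. We remove this assumption and use scale invariance to express the exact dispersion through the phase step. For a branch that ends at the speed of sound, $1/\sqrt{3}$ times the trap frequency is the large-amplitude limit of the oscillation frequency, and a lower bound at all amplitudes if the phase step is concave. We then calculate the dispersion from the microscopic theory in $4-\epsilon$ dimensions, where quantum fluctuations are under control. The particle number is not conserved, and fermions bound to the core add a term of order $\epsilon^{2/3}$ to the soliton mass.
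\end{abstract}
\maketitle

Dark solitons probe a superfluid on length scales where hydrodynamics no longer applies. In Fermi gases they have been observed \cite{Ku16} and have been calculated from Bogoliubov-de Gennes (BdG) theory \cite{Antezza,Scott11,LB,Spuntarelli} and from effective wave equations \cite{Wen,Klimin}. Exact solutions are available for one-dimensional models \cite{Efimkin,Shamailov}. For the unitary gas, Liao and Brand \cite{LB} derived a dispersion relation from three assumptions:
(a) A soliton on a slowly varying background conserves its particle number $N_s$ as well as its energy $E_s$.
(b) Both tend to zero when its velocity $v_s$ reaches the speed of sound $c$.
(c) So does its phase step $\delta\phi$.
They found $E_s\propto(c^2-v_s^2)^2$ and, in a trap of frequency $\omega_t$, oscillations at $\omega=\omega_t/\sqrt3$. BdG solutions follow this law closely but depart from it near the pair-breaking velocity \cite{Scott12}. Whether (a) holds beyond mean-field theory was left open in Ref.~\cite{LB}.

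In this work we dispense with number conservation and obtain two results. The first concerns the three-dimensional gas of density $n$. With $u=v_s/c$ and $\sigma(u)=-\pi^{-1}d\delta\phi/du$, assumption (b) alone gives the energy per unit area
\begin{align}
E_s&=\frac{3\pi}{16}\,\hbar n c\,(1-u^2)^2\,\bar\sigma(u),\label{eq:E}\\
\bar\sigma(u)&=\frac{3+u^2}{1-u^2}\int_u^1\frac{8w\,\sigma(w)}{(3+w^2)^2}\,dw .\label{eq:sbar}
\end{align}
The law of Ref.~\cite{LB} is the special case $\sigma=\bar\sigma=1$.

The second result is the dispersion relation itself, Eq.~(\ref{eq:full}) below, in the expansion of Nishida and Son around four spatial dimensions \cite{NS}. It uses none of (a)--(c) and has no adjustable parameter. For small oscillations in $d=4-\epsilon$ it yields
\begin{align}\label{eq:main}
\frac{\omega_t^2}{\omega^2}=\frac{44-3\sqrt3}{23}+3.41\,\zeta\,\epsilon^{2/3}+0.106\,\epsilon
\end{align}
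up to terms of order $\epsilon^{4/3}\ln\epsilon$. The constant $\zeta$ is given by Eq.~(\ref{eq:zeta}). We prove $\zeta>0.032$ and estimate $\zeta\approx0.08$. Assumption (a) would require $\omega_t^2/\omega^2=d$, that is, 4 instead of 1.687 at leading order.

Let us consider a smooth family of planar solitons with $v_s\ge0$ at zero temperature in $d$ dimensions. We set $\hbar=m=1$, take extensive quantities per unit transverse area and, as in Ref.~\cite{LB}, disregard the snake instability. The gas is at rest far from the soliton. We denote by $E_s$ the excess of $\langle\hat H-\mu\hat N\rangle$ over the uniform state and by $N_s=\int(n_s-n)\,dz$ the excess of the density $n_s$. The phase of the pair field drops by $\delta\phi$ across the soliton, with $\delta\phi=\pi$ at $v_s=0$. By continuity the current is $v_s(n_s-n)$, so the physical momentum is $p_s=v_sN_s$.

On a long ring with the single-atom twist $-\delta\phi/2$, the soliton makes $\langle\hat H-\mu\hat N-v_s\hat P\rangle$ stationary. The derivative of this quantity with respect to the twist is the current in the moving frame, $-nv_s$. The Hellmann-Feynman theorem gives $d(E_s-v_sp_s)=-N_sd\mu-p_sdv_s+\frac12nv_s\,d\delta\phi$, or
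\begin{align}\label{eq:first}
dE_s=-N_s\,d\mu+v_s\,d(v_sN_s)+\tfrac12nv_s\,d\delta\phi .
\end{align}
This relation does not rely on mean-field theory. Equivalent forms appear in Refs.~\cite{Schecter,Pitaevskii}, and Pitaevskii has stressed that $N_s$ in general differs from $-\partial E_s/\partial\mu|_{v_s}$. At fixed $\mu$ we have $dE_s=v_sdp_c$ with the canonical momentum $p_c=p_s+n\delta\phi/2$.

At unitarity, shrinking all lengths by a factor $\lambda$ maps one soliton onto another. It multiplies $\mu$, $v_s$, $N_s$ and $E_s$ by $\lambda^2$, $\lambda$, $\lambda^{d-1}$ and $\lambda^{d+1}$, and leaves $\delta\phi$ unchanged. Along this direction Eq.~(\ref{eq:first}) reads $(d+1)E_s=(v_s^2d-2\mu)N_s$. Since $c^2=2\mu/d$, we obtain a virial identity of the Derrick-Pohozaev type,
\begin{align}\label{eq:virial}
E_s=-\frac{d}{d+1}\,(c^2-v_s^2)\,N_s .
\end{align}

On a slowly varying background we retain the conservation of $E_s$ \cite{Konotop,Scott11}. The emitted sound has an amplitude proportional to the rate of change, so it carries energy only at second order, whereas it can carry particles at first order. The constant of the motion is therefore $(c^2-v_s^2)N_s$. In a harmonic trap $c^2=c_0^2-\omega_t^2z^2/d$. Hence $N_s$ is conserved if and only if the motion is sinusoidal with frequency $\omega_t/\sqrt d$. In general, expanding $E_s$ to second order in $z$ and $v_s$ gives the small-amplitude frequency \cite{Scott11}
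\begin{align}\label{eq:ratio}
\frac{\omega_t^2}{\omega^2}=\frac{M_s}{N_s},\qquad
M_s=\frac{\partial p_c}{\partial v_s}=N_s+\frac n2\frac{\partial\delta\phi}{\partial v_s},
\end{align}
evaluated at $v_s=0$.

We now set $d=3$ and define $D(u)=-cN_s/n$. Inserting Eq.~(\ref{eq:virial}) into Eq.~(\ref{eq:first}) at fixed $\mu$ gives $(3+u^2)D'-2uD=-2\pi u\sigma$, or
\begin{align}\label{eq:ode}
\frac{d}{du}\,\frac{D}{3+u^2}=-\frac{2\pi u\,\sigma}{(3+u^2)^2}.
\end{align}
Assumption (b) means $D(1)=0$. Then $D=\frac\pi4(1-u^2)\bar\sigma$, which proves Eqs.~(\ref{eq:E}) and (\ref{eq:sbar}). The weight in Eq.~(\ref{eq:sbar}) integrates to one, so $\bar\sigma(u)$ is an average of $\sigma$ over all faster solitons. If $c_1$ is the speed of sound at the turning point of an orbit, conservation of $E_s\propto(c^2-v_s^2)^2\bar\sigma$ gives
\begin{align}\label{eq:orbit}
\frac{N_s(u)}{N_s(0)}=\frac{c_1^2}{c^2-v_s^2}=\sqrt{\frac{\bar\sigma(u)}{\bar\sigma(0)}}
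\end{align}
along the orbit, while Eq.~(\ref{eq:ratio}) becomes
\begin{align}\label{eq:small}
\omega_t^2/\omega^2=1+2\sigma(0)/\bar\sigma(0).
\end{align}
Number conservation on all orbits is thus equivalent to a phase step that is exactly linear in velocity.

The value $1/\sqrt3$ keeps a meaning under much weaker conditions. Suppose only that $\sigma>0$. Then $D>0$, and
\begin{align*}
\frac{dE_s}{du}=-\frac{3ncu}{3+u^2}\Big[(1+u^2)D+\frac\pi2(1-u^2)\sigma\Big]<0 .
\end{align*}
Along an orbit, $u$ is therefore a function of $c/c_1$ that rises from zero like a square root and tends to one. The period is
\begin{align*}
T_s=\frac{4\sqrt3}{\omega_t}\int_{c_1}^{c_0}\frac{dc}{u\sqrt{c_0^2-c^2}} .
\end{align*}
It tends to $2\pi\sqrt3/\omega_t$ for $c_1/c_0\to0$, that is, for large amplitudes within the local density approximation.

If $\delta\phi(u)$ is also concave, as it is for Gross-Pitaevskii (GP) solitons, then $\sigma$ and $\bar\sigma$ are nondecreasing. Equation~(\ref{eq:orbit}) gives $v_s^2\ge c^2-c_1^2$, where equality is the sinusoidal motion. Thus $\omega\ge\omega_t/\sqrt3$ at every amplitude. A bound survives without (b), for example when pair breaking cuts the branch off. If $\delta\phi$ is decreasing and concave up to some $u_1<1$ with $E_s(u_1)\ge0$, Eq.~(\ref{eq:ode}) gives $D(0)\ge\pi\sigma(0)u_1^2/(3+u_1^2)$. Small oscillations then obey $\omega_t^2/\omega^2\le\frac32(1+u_1^{-2})$.

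There is reason to doubt that $\sigma$ is exactly constant. Phonons have the dispersion $cq(1+\beta q^2+\dots)$, and no symmetry forces $\beta$ to vanish \cite{SW}. If $\beta\neq0$ and the branch merges into long-wavelength sound, $\eta=n_s/n-1$ obeys the steady Korteweg-de Vries equation $\beta\eta''=(1-u)\eta+\frac23\eta^2$. The nonlinear term is fixed by the simple-wave speed $c(1+\frac43\eta)$. Subsonic solitons require $\beta>0$ and have $N_s=-9n\sqrt{\beta(1-u)}$. Then $\bar\sigma$ diverges as $u\to1$, and (a) fails.

Symmetry does not determine $\sigma(u)$. To find it we turn to the microscopic theory in $d=4-\epsilon$. We seek traveling stationary points of the full effective action for the pair field $\Delta=|\Delta|e^{i\phi}$. The stationary quantity at fixed $\mu$ and $v_s$ is
\begin{align*}
\Omega=E_s-v_sp_c,\qquad p_c=-\partial\Omega/\partial v_s .
\end{align*}
A small change of the action shifts $\Omega$ by its value on the unperturbed profile.

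We use the power counting of Ref.~\cite{NS}. The fermion loop has a pole in $\epsilon$ only in the first term of
\begin{align}\label{eq:L0}
{\cal L}_0=\frac{\Delta^*(i\partial_t+\nabla^2/4+2\mu)\Delta}{8\pi^2\epsilon}-\frac{|\Delta|^3}{12\pi^2},
\end{align}
which is the leading Lagrangian, and each internal pair propagator costs a factor $\epsilon$. The uniform gas has $\Delta_0=2\mu/\epsilon=4c^2/\epsilon$ and $n=\Delta_0^2/(4\pi^2\epsilon)$. A soliton has width $1/c$, so $\partial_t$, $\nabla^2$ and $\mu$ are all of order $\epsilon\Delta_0$. Fluctuations with wavelengths of order $1/c$ are suppressed by $c^4/n\sim\epsilon^3$, up to a logarithm \cite{ADS}.

Wherever $|\Delta|\sim\Delta_0$, the next order therefore consists of the two-loop potential and the one-loop terms with at most one power of $\mu$, $\partial_t$ or $\nabla^2$ \cite{Kryjevski,Rupak}. Galilean, scale and time-reversal invariance restrict the result to
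\begin{align}\label{eq:L1}
{\cal L}=\tilde n\Big[\mu-\frac{\dot\phi}2-\frac{(\nabla\phi)^2+\chi(\nabla\ln|\Delta|)^2}{8}\Big]-g\tilde n^{1+\gamma},
\end{align}
where $\tilde n\propto|\Delta|^{d/2}$ is the density and $\gamma=2/d$. The two-loop diagram changes only $g$, which we eliminate in favor of $n$ and $c$.

To fix $\chi$, compare static modulations of the amplitude and of the phase with wave vector $\bf q$. With $\xi_p=p^2/2$, $E_p^2=\xi_p^2+\Delta_0^2$ and $E_\pm=E_{{\bf p}\pm{\bf q}/2}$, their one-loop energies per $|\delta\Delta|^2$ differ by $\int_{\bf p}\Delta_0^2/[E_+E_-(E_++E_-)]$. This converges at $d=4$, where $\int_{\bf p}=\int\xi\,d\xi/(4\pi^2)$, and its $q^2$ term is
\begin{align*}
-\frac{5\Delta_0^2q^2}{16}\int_{\bf p}\frac{\xi_p^3}{E_p^7}=-\frac{q^2}{64\pi^2}.
\end{align*}
The phase modulation costs $q^2/(32\pi^2\epsilon)$. Thus $\chi=1-\epsilon/2$, in agreement with the pair propagator of Ref.~\cite{Rupak}. To this order $\chi=(d/4)^2$, which makes Eq.~(\ref{eq:L1}) a nonlinear Schr\"odinger Lagrangian for $\sqrt{\tilde n/2}\,e^{i\phi}$ with mass 2.

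Its solitons follow by a standard quadrature \cite{Brazhnyi,Kamchatnov}. With $\rho=\tilde n/n$, continuity gives $\phi'=2v_s(1-1/\rho)$, and the first integral is $\rho'^2=16c^2(1-\rho)^2(Q-u^2)$. Here
\begin{align}\label{eq:Q}
Q(\rho)=\frac{2\rho\,U(\rho)}{(1-\rho)^2}=\int_0^1\frac{2\rho\,t\,dt}{[t+(1-t)\rho]^{1-\gamma}},
\end{align}
with $U'=(\rho^\gamma-1)/\gamma$ and $U(1)=0$. For $0<\gamma<1$ the integrand is increasing and concave in $\rho$, and $Q$ rises from 0 to 1. There is thus one soliton for each $u<1$, with central density $\rho_0$ given by $Q(\rho_0)=u^2$. It has $\Omega=nc\,\Omega_d(u)$ and
\begin{align}
\Omega_d&=\frac12\int_{\rho_0}^1\frac{1-\rho}{\rho}\sqrt{Q-u^2}\,d\rho ,\label{eq:Od}\\
D&=\int_{\rho_0}^1\frac{d\rho}{2\sqrt{Q-u^2}},\quad
\delta\phi=\int_{\rho_0}^1\frac{u\,d\rho}{\rho\sqrt{Q-u^2}} .\label{eq:Dphi}
\end{align}

These solitons satisfy (b) and (c). To test (a), substitute $Q=u^2+(1-u^2)t^2$, which gives $D=\sqrt{1-u^2}\int_0^1dt/Q'$. Concavity of $Q$ implies $D(u)\ge D(0)\sqrt{1-u^2}$. Along an orbit $c^{d+1}(1-u^2)D$ is constant, while $N_s\propto c^{d-1}D$. For $\epsilon\to0$ at fixed $u$ we obtain
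\begin{align}\label{eq:viol}
N_s(u)/N_s(0)\ge(1-u^2)^{-2/5}.
\end{align}
The depletion grows as the soliton accelerates, already at leading order.

For small oscillations we need the slope of $\delta\phi$ at $u=0$. Since $Q\propto\rho\,[1+O(\rho)]$, it equals the Hadamard finite part (f.p.) of $\int_0^1\rho^{-1}Q^{-1/2}d\rho$. We insert $1-\rho=(1+\gamma)U-\rho U'$ here and in $D(0)$, integrate by parts and set $\rho=f^2$. Equation~(\ref{eq:ratio}) becomes
\begin{align}\label{eq:B}
\frac{M_s}{N_s}=1-\frac{B_2}{(d+1)B_0},\qquad B_j={\rm f.p.}\!\int_0^1\frac{\sqrt Y}{f^{j}}\,df ,
\end{align}
where $Y=2\gamma(1+\gamma)U$. To first order in $\epsilon$,
\begin{align*}
\sqrt Y&=(1-f)\sqrt{1+2f}+\frac\epsilon8\,\frac{1-f^2+2f^3\ln f}{(1-f)\sqrt{1+2f}},\\
B_0&=\tfrac15(3\sqrt3-2)+\tfrac\epsilon8\big(\sqrt3-\tfrac23-2\Lambda_3\big),\\
-B_2&=3(\sqrt3-1)+\tfrac\epsilon8\big(\sqrt3-1+2\Lambda_1\big).
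\end{align*}
The integrals $\Lambda_j=-\int_0^1f^j\ln f\,df/[(1-f)\sqrt{1+2f}]$ are $\Lambda_1\approx0.4424$ and $\Lambda_3\approx0.1789$. This gives the first and third terms of Eq.~(\ref{eq:main}). At leading order $D(0)=3/2-1/\sqrt3$.

We have not yet treated the core of a slow soliton, where $|\Delta|$ is small and the gradient expansion fails. For a vortex, this region was argued to matter little for the energy \cite{Kryjevski}. For the soliton mass it supplies the largest correction. At $u\ll1$ and $c|z|\ll1$ the leading profile is
\begin{align}\label{eq:core}
\Delta=\kappa z+i\,\frac{\sqrt3}{2}u\Delta_0,\qquad
\kappa=\frac{4c\Delta_0}{\sqrt3}=\frac{\alpha^3c^3}{\epsilon},
\end{align}
with $\alpha=(16/\sqrt3)^{1/3}$. Fermions in this field form Andreev states of size $\kappa^{-1/3}\sim\epsilon^{1/3}/c$ and energy $\kappa^{2/3}\sim\epsilon^{-2/3}\mu$. In these units the imaginary part of $\Delta$ is
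\begin{align}\label{eq:s}
s=2\sqrt3\,u/(\alpha^2\epsilon^{1/3}).
\end{align}

The part of the fermion loop omitted from Eq.~(\ref{eq:L1}) begins with terms of order $\kappa^4/|\Delta|^3$, so its integral is dominated by the core. There it is smaller than the kinetic term of Eq.~(\ref{eq:L0}) by a factor $\epsilon$, and we may evaluate it on the profile (\ref{eq:core}) at $d=4$. For $s\sim1$, the chemical potential, the Doppler shift and the curvature of the profile give relative corrections of order $\epsilon^{2/3}$. Further loops and the change of the profile give relative corrections of order $\epsilon$. Both estimates hold up to logarithms.

Let $p$ and $k$ be the longitudinal and transverse momenta in units where $\kappa=1$, and let $W=(p^2+k^2)/2$. With Pauli matrices $\tau_i$, the BdG Hamiltonian is $W\tau_3+i\tau_1\partial_p-s\tau_2$. Its square splits into $-\partial_p^2+W^2\pm p+s^2$. The positive levels are thus $(e_j^2+s^2)^{1/2}$, where $e_j^2(k)$ are the eigenvalues of $A^\dagger A$ and $A=\partial_p+W$. They are gapped, because $A$ has no normalizable zero mode. The fermion energy is minus their sum, which we express through
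\begin{align*}
K(t)=\int_0^\infty k^2dk\sum_je^{-te_j^2}.
\end{align*}

In the gradient (Wigner-Kirkwood) expansion of $K$ we can use $\int k^2dk\,dp=\pi\int W\,dW$ and replace $p^2$ by its angular average $W/2$. The zeroth order is $K_0=\sqrt\pi/(4t^{3/2})$. The second order is proportional to
\begin{align*}
\int_0^\infty W^2e^{-tW^2}\Big(\frac{t^2}2-\frac{t^3W^2}3\Big)dW=0 ,
\end{align*}
so $K-K_0=O(t^{3/2})$ at small $t$. These two orders are already contained in Eq.~(\ref{eq:L1}). The remainder adds $\kappa^{5/3}F(s)/(2\pi^2)$ to $\Omega$, where
\begin{align}\label{eq:F}
F(s)=\frac1{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,e^{-ts^2}\,[K(t)-K_0(t)]
\end{align}
is finite. We arrive at the dispersion relation
\begin{align}\label{eq:full}
\frac{\Omega}{nc}=\Omega_d(u)+\frac{\alpha^5}{8}\,\epsilon^{4/3}F(s)+O(\epsilon^2\ln\epsilon),
\end{align}
from which $E_s=\Omega-v_s\partial\Omega/\partial v_s$. Since $F=O(s^{-2})$ at large $s$, the core term merges into the error for $u\sim1$, and Eq.~(\ref{eq:full}) covers slow and fast solitons alike.

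Each velocity derivative of the core term, or of the error, gains a factor $\epsilon^{-1/3}$. The core therefore changes $M_s=-\partial^2\Omega/\partial v_s^2$ by $-\frac32\alpha\zeta\epsilon^{2/3}n/c$, with
\begin{align}\label{eq:zeta}
\zeta=F''(0)=\int_0^\infty\frac{K_0(t)-K(t)}{\sqrt{\pi t}}\,dt ,
\end{align}
but changes $N_s$ only at order $\epsilon^{4/3}$. As $3\alpha/[2D(0)]\approx3.41$, this completes Eq.~(\ref{eq:main}).

It remains to show that $\zeta$ does not vanish. Define
\begin{align*}
R(\nu)=\int_0^\infty\! e^{-t\nu^2}(K_0-K)\,dt,\quad S(\nu)=\int_0^\nu\!2xR(x)\,dx ,
\end{align*}
so that $\pi\zeta=2\int_0^\infty R\,d\nu=\int_0^\infty S\nu^{-2}d\nu$. Integrating over $t$ at fixed $k$ gives
\begin{align*}
S=\int_0^\infty\! k^2dk\Big[\int(W_\nu-W)\,dp-\ln\det\Big(1+\frac{\nu^2}{A^\dagger A}\Big)\Big],
\end{align*}
where $W_\nu=(W^2+\nu^2)^{1/2}$. Consider the solution of $\partial_p\psi=(W\tau_3+\nu\tau_1)\psi$ that decays at $p\to-\infty$. By the Gel'fand-Yaglom formula \cite{GY}, the determinant is its growth factor over the whole line, divided by that for $\nu=0$. The matrix has norm $W_\nu$, so $\partial_p\ln|\psi|\le W_\nu$ and hence $S\ge0$.

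The kernel of $A^{-1}$ is $\exp(-\int_{p'}^pW)$ for $p>p'$. With $x=p-p'$ and $P=(p+p')/2$, its square is $\exp[-(k^2+P^2)x-x^3/12]$. The corresponding term from $K_0$ lacks the $x^3$. The Gaussian integrals over $k$ and $P$ leave
\begin{align*}
R(0)=\frac\pi4\int_0^\infty\frac{1-e^{-x^3/12}}{x^2}\,dx=\frac{\pi\,\Gamma(2/3)}{4\cdot12^{1/3}}\approx0.4645 .
\end{align*}
Because $K>0$, we have $R(\nu)\ge R(0)-\pi\nu/2$, and so $S\ge R(0)\nu^2-\pi\nu^3/3$. Together with $S\ge0$ this proves
\begin{align}
\zeta\ge\frac{3R(0)^2}{2\pi^2}>0.032 .
\end{align}
The Andreev states thus make the soliton oscillate more slowly.

For an estimate of $\zeta$ we use two more exact values. The initial slope is $R'(0)=-\pi/2$. At large $\nu$ the adiabatic growth rate of $\psi$ is $W_\nu-\nu^2p^2/(8W_\nu^5)$, which gives $S(\infty)=\pi/48$. Matching $R(0)(1-\nu/\nu_1)^r$ on $[0,\nu_1]$ to these values yields $r\approx13$ and $\zeta\approx0.08$. This number is an interpolation without an error bound.

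Finally, the leading order extends to the molecular side of the resonance, with binding energy $2b\gtrsim\Delta_0$. The pole term in Eq.~(\ref{eq:L0}) keeps its form with $\mu\to\mu+b$, and the gap equation (compare Refs.~\cite{NS,Chen}) becomes
\begin{align*}
\mu+b=\frac\epsilon2\int_b^\infty(\xi-b)\Big[\frac1\xi-\frac1{\sqrt{\xi^2+\rho\Delta_0^2}}\Big]d\xi .
\end{align*}
This defines $\mu(\rho)$, and Eqs.~(\ref{eq:Od}) and (\ref{eq:Dphi}) apply with $U'=[\mu(\rho)-\mu(1)]/c^2$. For $b\gg\Delta_0$ we recover $Q=\rho$ and the GP ratio $\omega_t^2/\omega^2=2$. The fermions now keep a gap $b$ in the core, so there is no $\epsilon^{2/3}$ term.

Number conservation is therefore not a consequence of unitarity. Near four dimensions it fails at leading order, while quantum fluctuations enter the dispersion only through $n$ and $c$ to the accuracy of Eq.~(\ref{eq:full}). The expansion is asymptotic and does not fix the small-amplitude frequency in three dimensions. Setting $\epsilon=1$ in Eq.~(\ref{eq:main}) gives about 2.1, against the BdG value 3.06 \cite{LB}, so higher orders matter there. Equations~(\ref{eq:virial}) and (\ref{eq:ode}), however, hold exactly for any smooth family of planar solitons in the three-dimensional gas. A measurement of the phase step as a function of velocity, together with the depletion at one velocity, would determine the entire dispersion.

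\end{document}
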